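# Lazarsfeld's Theorem in Positive Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in every genus $g\geq 2$ and every characteristic $p>0$, the K3 surfaces whose general hyperplane section satisfies the Gieseker–Petri theorem form a nonempty open subset of the moduli space. We also construct Petri general curves of every genus over every infinite field, and Brill–Noether general curves of genus $g$ over $\mathbb F_q$ for $q\geq 6g+7$.

## 1. Introduction

The purpose of this paper is to prove the Gieseker–Petri theorem for curves on K3 surfaces in positive characteristic. Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed field. We call $C$ *Petri general* if the multiplication map
$$\mu_A\,:\,H^0(C,A)\otimes H^0(C,\omega_C\otimes A^{-1})\to H^0(C,\omega_C)$$
is injective for every line bundle $A$. We call $C$ *Brill–Noether general* if it satisfies the weaker condition $h^0(A)h^1(A)\leq g$ for every $A$. Over other fields, both terms refer to the base change to an algebraic closure.

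Gieseker proved that the general curve is Petri general [Gi]. Lazarsfeld showed that the same holds for a general member of $|L|$ on a complex K3 surface, provided all members of $|L|$ are integral [L]; see also [P]. This does not follow from Gieseker's theorem, since curves on K3 surfaces have at most $g+19$ moduli.

Lazarsfeld's proof has two parts. The first uses vector bundles to establish Brill–Noether generality, and it works in any characteristic. The second deduces the injectivity of $\mu_A$ from generic smoothness, which is unavailable in characteristic $p$. Wei points out this difficulty, and proves that the pencils of minimal degree on a general K3 section of even genus form a reduced scheme when $p>g$ [W]. We treat all linear series, with no condition on $p$.

**Theorem 1.1.** *Let $\mathbb F$ be an algebraically closed field of characteristic $p>0$, and let $g\geq 2$. In the moduli stack of primitively polarized K3 surfaces $(X,L)$ of genus $g$ over $\mathbb F$, those for which the general member of $|L|$ is smooth and Petri general form a nonempty open subset.*

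For such a curve, each scheme $G^r_d(C)$ is empty or smooth of dimension $\rho=g-(r+1)(g-d+r)$. In particular, it is reduced when $\rho=0$.

The open subset is dense whenever the moduli stack is irreducible. By [MP], this holds at least when $p$ is odd and $p^2\nmid g-1$. We do not claim that the open subset contains every surface for which all members of $|L|$ are integral.

Harris and Morrison asked for Brill–Noether general curves of every genus over $\mathbb Q$ [HM]. Arbarello, Bruno, Farkas and Saccà found them among *Du Val curves*, which lie on the plane blown up at nine points [ABFS]. Our proof gives the following extension of their result.

**Theorem 1.2.** *Let $g\geq 2$.*

1. *Over every infinite field there is a smooth Petri general curve of genus $g$.*
2. *For every prime power $q\geq 6g+7$ there is a smooth Brill–Noether general curve of genus $g$ over $\mathbb F_q$.*

To prove Theorem 1.1, we replace generic smoothness by two degenerations. Following Farkas and Tarasca [FT], we specialize a Du Val curve to the union of a Du Val curve of smaller genus and an elliptic curve. Iterating leads to a chain of elliptic curves, where the method of Eisenbud–Harris [EH] and Welters [We] applies in every characteristic. We then deform a Du Val curve onto a K3 surface. Over $\mathbb C$ this was done by Arbarello, Bruno and Sernesi [ABS]. In characteristic $p$ we show that the obstruction space vanishes, because the relevant intersection numbers are $\pm1$.

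Throughout, $\mathbb F$ is an algebraically closed field of arbitrary characteristic and $g\geq 2$. The order of a line bundle may be infinite.

## 2. Preliminaries

### 2.1. Petri general curves

**Lemma 2.1.** *In a smooth projective family of curves of genus $g$ over a noetherian base, the locus of Petri general fibres is open.*

*Proof.* Consider triples $(A,V,W)$, where $A$ is a line bundle on a fibre and $V\subseteq H^0(A)$ and $W\subseteq H^0(\omega\otimes A^{-1})$ are nonzero subspaces. Then $0\leq\deg A\leq 2g-2$. Étale locally on the base, these triples are therefore parametrized by finitely many fibre products of relative schemes of linear series over the relative Picard scheme. These are proper over the base. The condition that $V\otimes W\to H^0(\omega)$ has a kernel is closed, so its image in the base is closed. ∎

**Lemma 2.2.** *Let $L$ be an ample line bundle on a K3 surface. If $|L|$ contains a smooth Petri general curve $C$, then $L$ is primitive.*

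*Proof.* Suppose $L=D^{\otimes m}$ with $m\geq 2$, and set $A=D|_C$. We have $h^0(D)\geq 3$ by Riemann–Roch, and $H^0(D\otimes L^{-1})=0$. Hence $A$ has two independent sections $s,s'$. As $\omega_C=A^{\otimes m}$, the nonzero tensor $s\otimes s^{m-2}s'-s'\otimes s^{m-1}$ lies in the kernel of $\mu_A$. ∎

### 2.2. Du Val curves

We recall the construction from [ABFS]. Let $k$ be any field, let $J\subseteq\mathbb P^2_k$ be a smooth cubic, and let $x_1,\ldots,x_9\in J(k)$ be distinct points. Let $S$ be the blow-up of the plane at these points, and let $E$ be the exceptional curve over $x_9$. We also write $J$ for the strict transform of the cubic. Thus $\omega_S=\mathcal O_S(-J)$, $J^2=0$ and $J\cdot E=1$. Set
$$N:=\mathcal O_J(J)\in\mathrm{Pic}^0(J),\qquad L_i:=\mathcal O_S(iJ+E)\quad(i\geq 0).$$
We always assume that $N$ is nontrivial.

The bundle $L_i|_J$ has degree one, so it is $\mathcal O_J(y_i)$ for a unique point $y_i\in J(k)$. We have $y_0=x_9$ and
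$$\mathcal O_J(y_i-y_{i-1})\simeq N.$$
In particular $y_i\neq y_{i-1}$. Induction using
$$0\to L_{i-1}\to L_i\to\mathcal O_J(y_i)\to 0$$
gives $h^1(L_i)=0$ and $h^0(L_i)=i+1$. It also shows that some member of $|L_i|$ defined over $k$ does not contain $J$. Any such member meets $J$ only at $y_i$, and transversally.

We have $L_i^2=2i-1$. For $i\geq1$, Serre duality gives $h^1(L_i^{-1})=h^1(L_{i-1})=0$. So the members of $|L_i|$ are geometrically connected, of arithmetic genus $i$. A smooth member is therefore irreducible, and it does not contain $J$, since $L_i\cdot J\neq J^2$.

**Lemma 2.3.** *Let $i\geq 1$. Suppose $C\in|L_{i-1}|$ is smooth and $D\in|L_i|$ does not contain $J$. Then the general member of the pencil spanned by $C+J$ and $D$ is smooth.*

*Proof.* The only singularity of $C+J$ is a node at $y_{i-1}$, and $D$ does not pass through this point. In suitable local coordinates the pencil is thus given by $uv=t$. Away from the node, the family is smooth along $C+J$. The claim follows by properness. ∎

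Starting from $E\in|L_0|$, we see that the general member of each $|L_i|$ is smooth.

### 2.3. Singular fibres

Let $f:Y\to\mathbb P^1$ be a morphism from a smooth projective surface over $\mathbb F$, whose general fibre is smooth and connected of genus $i$. Writing $e$ for the $\ell$-adic Euler characteristic, we have [D]
$$e(Y)=2(2-2i)+\sum_{b}\big(e(Y_b)-(2-2i)+\delta_b\big),\qquad\delta_b\geq 0.\tag{1}$$

Suppose that $H^1(\mathcal O_Y)=0$ and that $f$ has a section. We claim that each singular fibre contributes at least one to the sum. Since $H^0(R^1f_*\mathcal O_Y)=0$, the sheaf $R^1f_*\mathcal O_Y$ is torsion free, so $h^1(\mathcal O_{Y_b})=i$ for all $b$. For $F=(Y_b)_{\mathrm{red}}$ this gives
$$e(Y_b)=e(F)\geq 2\chi(\mathcal O_F)\geq 2-2i.$$
The first inequality is strict unless $F$ is smooth. If $F$ is smooth, then it is irreducible, and the section forces $Y_b=F$. This proves the claim.

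## 3. Chains of Elliptic Curves

Let $E_1,\ldots,E_g$ be smooth curves of genus one over $\mathbb F$, with points $a_i,b_i\in E_i$. Let $\Gamma$ be the stable curve obtained by gluing $b_i$ to $a_{i+1}$ for $1\leq i<g$. We assume that each $\mathcal O_{E_i}(b_i-a_i)$ has order greater than $2g-2$.

The next result is in essence known [We], [CLT]. We include a proof, as we need it for arbitrary smoothings and for points of finite order.

**Proposition 3.1.** *Let $R$ be a complete discrete valuation ring with residue field $\mathbb F$. Let $\mathcal C\to\mathrm{Spec}\,R$ be a stable curve with special fibre $\Gamma$ and smooth generic fibre. Then the generic fibre is Petri general.*

*Proof.* Suppose not. After a finite extension of the fraction field $K$, there are a line bundle $A$ on $\mathcal C_K$, of degree $0\leq d\leq 2g-2$, and a nonzero tensor $\tau\in\ker\mu_A$. Set $B=\omega\otimes A^{-1}$ and $d'=2g-2-d$. Let $\pi$ be a uniformizer of $R$.

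The completed local ring at the $i$-th node is $R[[u,v]]/(uv-\pi^{n_i})$, where $u$ restricts to a parameter on $E_i$. The divisor $Z_i=n_i(E_{i+1}+\cdots+E_g)$ is Cartier, with equation $u$ at this node. The bundle $\mathcal O(Z_i)$ restricts to $\mathcal O(b_i)$ on $E_i$ and to $\mathcal O(-a_{i+1})$ on $E_{i+1}$. It is trivial on the other components.

As $\Gamma$ is of compact type, $\mathrm{Pic}^0_{\mathcal C/R}$ is proper. As $\mathcal C$ also has a section through its smooth locus, $A$ and $B$ extend to line bundles on $\mathcal C$. Twisting by the $Z_j$, we obtain extensions $\mathcal A_i,\mathcal B_i$ of degree zero on all components other than $E_i$, such that
$$\mathcal A_{i+1}=\mathcal A_i(-dZ_i),\qquad\mathcal B_{i+1}=\mathcal B_i(-d'Z_i).$$
We may choose them so that $\mathcal A_i\otimes\mathcal B_i$ is a twist of $\omega_{\mathcal C/R}$ by the $Z_j$. Then
$$(\mathcal A_i\otimes\mathcal B_i)|_{E_i}\simeq\mathcal O_{E_i}\big((2i-2)a_i+(2g-2i)b_i\big).\tag{2}$$

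The restriction $H^0(\mathcal A_i)\otimes_R\mathbb F\to H^0(E_i,\mathcal A_i)$ is injective, and likewise for $\mathcal B_i$. Scale $\tau$ by a power of $\pi$ so that it lies in $H^0(\mathcal A_i)\otimes_R H^0(\mathcal B_i)$ and is not divisible by $\pi$. Its reduction is a nonzero tensor
$$\tau_i\in H^0(E_i,\mathcal A_i)\otimes H^0(E_i,\mathcal B_i)$$
in the kernel of multiplication. We view $\tau_i$ as a section on $E_i\times E_i$, and denote by $\alpha_i$ and $\beta_i$ its multiplicities at $(a_i,a_i)$ and $(b_i,b_i)$.

*Claim 1: $\alpha_{i+1}\geq 2g-2-\beta_i$ for $i<g$.*

Trivialize $\mathcal A_i$ and $\mathcal B_i$ at the $i$-th node, and substitute $v=\pi^{n_i}/u$. Sections then have expansions in positive and negative powers of $u$. With the scaling used to define $\tau_i$, write
$$\tau=\sum_{m,l\in\mathbb Z}c_{ml}\,u_1^mu_2^l,\qquad c_{ml}\in R.$$
Modulo $\pi$ this is the Taylor series of $\tau_i$ at $(b_i,b_i)$. So some $c_{ml}$ with $m+l=\beta_i$ is a unit.

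The bundles $\mathcal A_{i+1}$ and $\mathcal B_{i+1}$ are locally generated by $u^d$ and $u^{d'}$. In these trivializations the expansion becomes
$$\sum_{m,l}c_{ml}\,\pi^{n_i(m+l-2g+2)}\,v_1^{d-m}v_2^{d'-l}.$$
The monomials in the Taylor series of $\tau_{i+1}$ are thus those minimizing $\mathrm{val}(c_{ml})+n_i(m+l)$. The minimum is at most $n_i\beta_i$, so each such monomial has $m+l\leq\beta_i$. Its degree is then at least $2g-2-\beta_i$, as claimed.

*Claim 2: $\alpha_i+\beta_i\leq 2g-3$, and the inequality is strict if $\alpha_i=2i-2$.*

Any two flags in a vector space admit a common adapted basis. So we may choose a basis $\{s_j\}$ of $H^0(E_i,\mathcal A_i)$ with distinct vanishing orders at $a_i$ and distinct vanishing orders at $b_i$. Choose a basis $\{w_h\}$ of $H^0(E_i,\mathcal B_i)$ in the same way. Call a section *extremal* if it has no zeros outside $\{a_i,b_i\}$. By the assumption on the order of $b_i-a_i$, each basis contains at most one extremal section.

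Write $\tau_i=\sum c_{jh}\,s_j\otimes w_h$. The leading monomials of the summands are distinct. Hence $\alpha_i$ is the least order at $a_i$ of a product $s_jw_h$ with $c_{jh}\neq0$, and similarly for $\beta_i$ at $b_i$. Let $\nu(j,h)\in\{0,1,2\}$ be the number of non-extremal sections among $s_j,w_h$. Whenever $c_{jh}\neq 0$, we have
$$\alpha_i+\beta_i\leq 2g-2-\nu(j,h).$$

Since $\sum c_{jh}s_jw_h=0$, the order $\alpha_i$ is attained by two different pairs $(j,h)$ and $(j',h')$. Necessarily $j\neq j'$ and $h\neq h'$. Therefore $\nu(j,h)+\nu(j',h')\geq 2$, and $\alpha_i+\beta_i\leq 2g-3$.

Suppose equality holds. Then both values of $\nu$ equal one. After possibly exchanging the pairs, $s_j$ and $w_{h'}$ are extremal. By (2) and the assumption on the order, $s_jw_{h'}$ vanishes at $a_i$ to order exactly $2i-2$. But $s_jw_h$ vanishes there to order $\alpha_i$, and $h\neq h'$. So $\alpha_i\neq 2i-2$, which proves the claim.

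Together the claims give $\alpha_{i+1}\geq\alpha_i+1$, with $\alpha_{i+1}\geq\alpha_i+2$ when $\alpha_i=2i-2$. Since $\alpha_1\geq0$, induction gives $\alpha_i\geq 2i-2$ for all $i$. For $i=g$ this contradicts Claim 2. ∎

**Proposition 3.2.** *In the setting of §2.2 over $\mathbb F$, assume that $N$ has order greater than $2g-2$. Then the general member of $|L_g|$ is smooth and Petri general.*

*Proof.* We iterate the degeneration of [FT]. For $i\geq1$, let $T_i\subseteq\overline M_{i,1}$ be the closure of the set of pointed curves $(C,y_i)$ with $C\in|L_i|$ smooth. Let $\Gamma_i$ be the chain with components $(E_j,a_j,b_j)=(J,y_{j-1},y_j)$ for $1\leq j\leq i$. We show that $(\Gamma_i,b_i)\in T_i$.

In the pencil of Lemma 2.3, the base point $y_i$ is a smooth point of $C+J$. Hence the stable model of $(C\cup_{y_{i-1}}J,\,y_i)$ lies in $T_i$ for every smooth $C\in|L_{i-1}|$. For $i=1$ this is $(J,y_1)$. For $i\geq2$, it follows that the morphism $\overline M_{i-1,1}\to\overline M_{i,1}$ attaching $(J,y_{i-1},y_i)$ maps $T_{i-1}$ into $T_i$. The assertion follows by induction.

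Thus $\Gamma_g$ is the stable limit of a one-parameter family of smooth members of $|L_g|$. Since $\mathcal O(b_j-a_j)\simeq N$, Proposition 3.1 applies. The Petri general members of $|L_g|$ therefore form a nonempty set, which is open by Lemma 2.1. ∎

## 4. Du Val Curves over Arbitrary Fields

A nonempty open subset of $|L_g|$ need not have a point over a given finite field. For this case we need a statement about all smooth members. We adapt the vector bundle argument of [L] and [ABFS].

Let $S'$ be the blow-up of $S$ at $y_g$, with exceptional curve $G$, and let $J'$ be the strict transform of $J$. We identify a smooth curve $C\in|L_g|$ with its strict transform. Then
$$\omega_{S'}=\mathcal O(-J'),\quad J'^2=-1,\quad C\cap J'=\varnothing,\quad C\cdot G=1,\quad\mathcal O_C(C)\simeq\omega_C.\tag{3}$$

**Proposition 4.1.** *If $N$ has order greater than $g$, then every smooth $C\in|L_g|$ is Brill–Noether general.*

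*Proof.* We may work over $\mathbb F$. Choose a line bundle $A$ on $C$ maximizing $h^0(A)h^1(A)$, and suppose that $\rho:=g-h^0(A)h^1(A)<0$. By maximality, both $A$ and $\omega_C\otimes A^{-1}$ are base point free. Set $n=h^0(A)$, and let $\mathcal E$ be the dual of the kernel of $H^0(A)\otimes\mathcal O_{S'}\to A$. This is a vector bundle of rank $n$ with $H^0(\mathcal E^\vee)=0$, and it fits into
$$0\to H^0(A)^\vee\otimes\mathcal O_{S'}\to\mathcal E\to\omega_C\otimes A^{-1}\to 0.$$
So $\mathcal E$ is trivial along $J'$, and it is globally generated because $H^1(\mathcal O_{S'})=0$. We have $c_1(\mathcal E)=C$ and $c_2(\mathcal E)=\deg A$. Riemann–Roch gives
$$\chi(\mathcal End\,\mathcal E)=2-2\rho-n^2.$$

Suppose $\mathcal E$ is simple. By Serre duality, $h^2(\mathcal End\,\mathcal E)=0$ and $h^2(\mathcal End\,\mathcal E(-J'))=1$. Restricting to $J'$ then shows $h^1(\mathcal End\,\mathcal E)\geq n^2-1$. This gives $\chi(\mathcal End\,\mathcal E)\leq 2-n^2$, contradicting $\rho<0$.

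Hence $\mathcal E$ has a nonzero endomorphism with vanishing determinant. Let $\mathcal E_1$ be its image and $\mathcal E_2$ its cokernel modulo torsion. Then
$$C\sim c_1(\mathcal E_1)+c_1(\mathcal E_2)+T$$
with $T$ effective. Each $\mathcal E_j$ is a nonzero torsion free quotient of $\mathcal E$, so $\det\mathcal E_j$ is globally generated away from a finite set. This determinant is nontrivial: otherwise $\mathcal E_j^{\vee\vee}$ would be trivial, contradicting $H^0(\mathcal E^\vee)=0$.

Pushing forward to $S$, we obtain $gJ+E\sim D_1+D_2+T'$. Here $T'$ is effective, and each $|D_j|$ has positive dimension and no fixed component. As $J$ is nef and $L_g\cdot J=1$, we may assume $D_1\cdot J=0$. Since $D_1$ is nef, the Hodge index theorem gives $D_1\sim mJ$, with $m=D_1\cdot E$. Intersecting with the pullback of a line shows $m\leq g$. But $H^0(J,N^{\otimes j})=0$ for $1\leq j\leq g$, so $h^0(S,mJ)=1$. This is a contradiction. ∎

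*Proof of Theorem 1.2.* Let $J$ be an elliptic curve in Weierstrass form over a field $k$, and let $P\in J(k)$ have order greater than $9$. We take the nine points $nP$ with $n\in\{-4,-3,-2,-1,0,1,2,3,5\}$. They are distinct and their sum is $P$, so $N$ has the same order as $P$.

(1) Consider the curves $y^2+c_1xy+c_3y=x^3+c_2x^2+c_4x$, with $P=(0,0)$. The condition that the curve is smooth and $P$ has order greater than $\max(9,2g-2)$ is open in $\mathbb A^4$. It is nonempty, as elliptic curves over $\overline k$ have points of arbitrarily large order. Since $k$ is infinite, it holds at some $k$-point. For the same reason, the nonempty open subset of $|L_g|$ given by Proposition 3.2 has a $k$-point.

(2) Every integer prime to $q$ of absolute value at most $2\sqrt q$ is the Frobenius trace of an elliptic curve over $\mathbb F_q$ [Wa, Theorem 4.1]. Choose $J$ with trace one. Then $J(\mathbb F_q)$ has order $q$, and it is cyclic because the $p$-torsion is cyclic. Let $P$ be a generator. By Proposition 4.1, it suffices to find a smooth member of $|L_g|$ over $\mathbb F_q$.

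We find a smooth member of $|L_i|$ for each $i\leq g$ by induction, starting from $E$. Lemma 2.3 provides a pencil in $|L_i|$, defined over $\mathbb F_q$, with smooth general member. Over $\overline{\mathbb F}_q$, its base points are resolved by $L_i^2=2i-1$ blow-ups. This gives a fibration $Y\to\mathbb P^1$ with $e(Y)=2i+11$, and the last exceptional curve is a section.

Each singular member of the pencil gives a singular fibre. Indeed, if the member is singular at a base point, then the fibre contains the exceptional curve over that point. By (1) and the discussion following it, there are at most
$$(2i+11)-2(2-2i)=6i+7$$
singular fibres. The pencil has $q+1>6i+7$ members over $\mathbb F_q$, so one of them is smooth. ∎

## 5. Lazarsfeld's Theorem

Until the final proof, we take $\mathbb F$ to be uncountable. We may then choose the nine points so that $\mathcal O_J(1),x_1,\ldots,x_9$ are linearly independent over $\mathbb Z$ in $\mathrm{Pic}(J)$. The restriction $\mathrm{Pic}(S)\to\mathrm{Pic}(J)$ is then injective. In particular, $N$ has infinite order, and every integral curve on $S$ other than $J$ meets $J$.

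By Proposition 3.2, we may fix a smooth Petri general curve $C\in|L_g|$. We keep the notation of (3).

**Proposition 5.1.** *There is a birational morphism $\varphi:S'\to X_0$ to a normal projective surface, which contracts $J'$ to a point $o$ and is an isomorphism elsewhere. The curve $C$ is an ample Cartier divisor on $X_0$, and $o$ is a hypersurface singularity. Moreover, $\omega_{X_0}\simeq\mathcal O_{X_0}$ and $H^1(\mathcal O_{X_0})=0$.*

*Proof.* Since $H^1(\mathcal O_{S'})=0$ and $\mathcal O_C(C)\simeq\omega_C$ is globally generated, $|C|$ is base point free on $S'$. We check that $J'$ is the only integral curve of degree zero. We have $C\cdot G=1$ and $C\cdot E=g-1$. Any other integral curve, apart from $J'$, is the strict transform of a curve $D\neq J,E$ on $S$. Its degree is
$$g\,J\cdot D+E\cdot D-\mathrm{mult}_{y_g}D\geq(g-1)\,J\cdot D>0.$$
We take $\varphi$ to be the Stein factorization of the morphism defined by $|C|$.

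The bundle $\mathcal N=\mathcal O_{J'}(-J')$ has degree one, so $H^1(\mathcal N^{\otimes n})=0$ for $n\geq1$. By the theorem on formal functions, $\widehat{\mathcal O}_{X_0,o}$ is complete for a filtration with associated graded ring $\bigoplus_{n\geq0}H^0(J',\mathcal N^{\otimes n})$. This ring is generated by three elements, of degrees $1,2,3$. Thus $\widehat{\mathcal O}_{X_0,o}$ is a quotient of a power series ring in three variables. Being a two-dimensional normal domain, it is a hypersurface.

Consequently $\omega_{X_0}$ is invertible. It is trivial away from $o$ by (3), and hence trivial. Finally, $H^1(\mathcal O_{X_0})$ injects into $H^1(\mathcal O_{S'})=0$. ∎

Let $\mathcal T$ be the sheaf of derivations of $\mathcal O_{X_0}$ preserving the ideal of $C$.

**Lemma 5.2.** *We have $H^2(X_0,\mathcal T)=0$.*

*Proof.* By Serre duality, $H^2(\mathcal T)^\vee=\mathrm{Hom}(\mathcal T,\mathcal O_{X_0})$. This space injects into $H^0(S'\setminus J',\mathcal V)$, where
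$$\mathcal V:=\Omega^1_{S'}(\log(C+J')).$$
The bundle $\mathcal V|_{J'}$ is an extension of $\mathcal O_{J'}$ by $\Omega^1_{J'}\simeq\mathcal O_{J'}$. As $J'^2=-1$, we have $H^0(\mathcal V(nJ')|_{J'})=0$ for all $n\geq1$. Hence $H^0(S'\setminus J',\mathcal V)=H^0(S',\mathcal V)$.

A global section of $\mathcal V$ has constant residues $a$ along $C$ and $b$ along $J'$. By the residue sequence,
$$a\,c_1(C)+b\,c_1(J')=0\quad\text{in }H^1(S',\Omega^1_{S'}).$$
Restricting to $J'$ gives $b=0$, since $C\cdot J'=0$ and $J'^2=-1$. Restricting to $G$ then gives $a=0$, since $C\cdot G=1$. Both steps are valid in every characteristic. The section is therefore a regular one-form on a rational surface, so it vanishes. ∎

We now apply the standard local-to-global method for smoothing surfaces; compare [LN].

**Proposition 5.3.** *There is a flat projective family $\mathcal X\to\mathrm{Spec}\,\mathbb F[[t]]$, with a relatively ample, flat effective Cartier divisor $\mathcal C\subseteq\mathcal X$, such that the special fibre of $(\mathcal X,\mathcal C)$ is $(X_0,C)$ and the geometric generic fibre of $\mathcal X$ is a K3 surface.*

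*Proof.* We first construct a local smoothing. Choose an affine neighbourhood $U_0$ of $o$, disjoint from $C$, which is a complete intersection $\{f_1=\cdots=f_{n-2}=0\}\subseteq\mathbb A^n$. Consider the equations $f_j+\ell_j=0$, where the $\ell_j$ are polynomials of degree at most one. At a given point of $\mathbb A^n$, the values and gradients of the $\ell_j$ are arbitrary. So the condition that the equations vanish there with Jacobian of rank less than $n-2$ has codimension $(n-2)+3=n+1$. A general choice of the $\ell_j$ therefore defines a smooth surface.

For such a choice, the family $\mathcal U=\{f_j+t\ell_j=0\}$ over the $t$-line is flat along its special fibre $U_0$. All but finitely many of its fibres are smooth.

Complete $U_0$ to an affine cover $\{U_j\}$ of $X_0$ in which only $U_0$ contains $o$. Suppose we have a flat deformation of $(X_0,C)$ over $\mathbb F[t]/t^m$ which agrees with $\mathcal U$ on $U_0$. We lift it to $\mathbb F[t]/t^{m+1}$ locally, using $\mathcal U$ on $U_0$ and the smoothness of $X_0$ and $C$ on the other $U_j$. On overlaps, the surface and the curve are smooth and affine, so any two lifts of the pair are isomorphic. The automorphisms of a lift which are trivial modulo $t^m$ are the sections of $\mathcal T$. The obstruction to gluing thus lies in $H^2(X_0,\mathcal T)$, which vanishes by Lemma 5.2.

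We obtain a formal deformation of $(X_0,C)$. Since $C$ is ample, Grothendieck's existence theorem algebraizes it to a projective pair $(\mathcal X,\mathcal C)$.

The non-smooth locus of $\mathcal X$ over $\mathbb F[[t]]$ is proper, and it meets the special fibre only at $o$. The completed local rings of $\mathcal X$ and $\mathcal U$ at $o$ are isomorphic over $\mathbb F[[t]]$. Hence the Fitting ideal defining this locus contains a power of $t$ at $o$. It follows that the generic fibre is smooth.

By semicontinuity, the generic fibre has $h^0(\mathcal O)=1$ and $h^1(\mathcal O)=0$. As $H^1(\mathcal O_{X_0})=0$, a nowhere vanishing section of $\omega_{X_0}$ lifts to the relative dualizing sheaf. The lift vanishes nowhere, by properness. So the geometric generic fibre is a K3 surface. ∎

*Proof of Theorem 1.1.* We begin over an uncountable algebraically closed field of characteristic $p$, and take the pair $(\mathcal X,\mathcal C)$ of Proposition 5.3. The family $\mathcal C$ is flat and proper, and its special fibre $C$ is smooth and Petri general. By Lemma 2.1, its geometric generic fibre is also smooth and Petri general. Thus, over some algebraically closed field of characteristic $p$, there is a K3 surface containing a smooth, ample, Petri general curve of genus $g$.

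Spread this pair out over a finitely generated integral $\mathbb F_p$-algebra. By Lemma 2.1, the same properties hold over a nonempty open subset of the base. Specializing gives an example over $\overline{\mathbb F}_p$, and hence over any algebraically closed field $\mathbb F$ of characteristic $p$. The polarization defined by the curve is primitive, by Lemma 2.2. So the locus in the theorem is nonempty.

Ample line bundles on K3 surfaces have no higher cohomology [Hu, Ch. 2, Prop. 3.1]. The triples $(X,L,C)$ with $C\in|L|$ therefore form a projective bundle over the moduli stack. By Lemma 2.1, the triples with $C$ smooth and Petri general form an open subset of this bundle. Its image in the moduli stack is open, and it is exactly the locus in the theorem. ∎
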